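# A short proof, and a correction, of the secrecy capacity–memory bounds for erasure broadcast channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamel, Sarkiss, Wigger and Rekaya-Ben Othman gave upper and lower bounds on the secrecy capacity of an erasure broadcast channel with receiver caches. We give a short, self-contained proof. Both upper bounds follow from one chain-rule inequality. All the lower bounds follow from one lemma on random binary matrices, which reduces reliability and secrecy to counting bits. Three of the printed cache-size formulas are false. We give counterexamples and prove corrected formulas. Every other part of the three main theorems is obtained as printed or in a stronger form.

## 1. Known results and what is new

The best bounds I know for this problem are Theorems 1–3 of [1], and I know of no other proof of them. All comparisons below are with the arXiv text of [1].

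The converse in [1] applies the Csiszár sum identity repeatedly and imports a second bound from [2]. The lower bounds use eight coding schemes, built from superposition codebooks, wiretap binning and cited wiretap coding theorems. Without caches, the secrecy capacity region of the degraded channel is due to Ekrem and Ulukus [3], with a simpler converse in [4].

The following are new here.

1. **One inequality for the converse.** It gives both bounds in [1, Theorem 1] and the bound for arbitrary degraded channels [1, Lemma 2]. No sum identity or outside converse is used.
2. **One lemma for achievability.** It replaces every error and leakage analysis behind [1, Theorems 2 and 3]. No typicality, superposition or channel coding theorem is used.
3. **Corrections.** Theorem 2 and the large-cache Corollary 3 of [1] can fail when the eavesdropper is stronger than the weak receivers. The last family in its Theorem 3 can also fail. So these statements cannot be proved verbatim. The counterexamples are in Section 6, which the other proofs do not use.
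4. **Two improvements.** One family needs fewer key bits. Also, for a range of channels, a cache size independent of the library size achieves the largest possible rate.

Several ideas are borrowed. Conditioning on the eavesdropper's output goes back to Wyner [5] and appears in [3]. Averaging over demands follows [2]. Secrecy through matrix rank comes from coset coding [6, 7]. The data placements are those of [1], which build on coded caching [8], its keyed version [9], piggyback coding [10] and generalized coded caching [2].

## 2. Model and statements

There are $a\ge1$ weak receivers and $b\ge1$ strong receivers. Put $K=a+b$. A transmitted bit reaches a weak receiver, a strong receiver and the eavesdropper with respective probabilities
$$w=1-\delta_w,\qquad s=1-\delta_s,\qquad z=1-\delta_z,\qquad\text{where } 0<w\le s.$$
Otherwise it is erased. The channel is memoryless. Let $c_k\in\{w,s\}$ be the probability for receiver $k$, and put
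$$\omega=(w-z)^+,\quad \sigma=(s-z)^+,\quad \bar w=\min(w,z),\quad \bar s=\min(s,z).$$

The library $W=(W_1,\dots,W_D)$ has $D>K$ independent uniform files of rate $R$. Before demands are known, receiver $k$ caches a function $V_k$ of the library and the transmitter's private randomness. Its size is at most $nM_k$ bits, where $M_k$ is $M_w$ or $M_s$. Each receiver then demands a file, and the transmitter sends $X^n$.

A rate is *achievable* if, for every demand vector, the error probability tends to zero and the eavesdropper's output satisfies $I(W;Z^n)=o(n)$. The supremum of achievable rates is $C(M_w,M_s)$.

Excluding $w=0$ loses nothing. The upper bounds extend to it by monotonicity and a limit. The only point of positive rate that [1] then lists is P6 below, whose proof does not involve $w$.

### Upper bounds

Select $k$ receivers, number them $1,\dots,k$ from weakest to strongest, and put $\mu_\ell=M_1+\dots+M_\ell$.

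**Theorem 1** (Lemma 2 and Theorem 1 of [1]). *Let $R$ be achievable.*

*(a) Allow arbitrary cache sizes and any discrete memoryless channel whose outputs, including $Z$, are totally ordered by degradation. There are random variables $U_0,\dots,U_k$, each a function of the next, with $U_k\to X\to(Y_1,\dots,Y_k,Z)$, such that*
$$mR\le\mu_m+\sum_{\ell=1}^m\big[I(U_\ell;Y_\ell|U_{\ell-1})-I(U_\ell;Z|U_{\ell-1})\big]^+\qquad(1\le m\le k).\tag{1}$$

*(b) On the erasure channel, suppose $k_w$ of the selected receivers are weak. For some $\beta\in[0,1]$,*
$$k_wR\le\beta\omega+k_wM_w,\qquad kR\le\beta\omega+(1-\beta)\sigma+\mu_k.\tag{2}$$
*Moreover,*
$$\sum_{\ell=1}^k\frac{(R-\alpha_\ell)^+}{c_\ell}\le1,\qquad \alpha_\ell=\min\left\{\frac{\mu_\ell}{D-\ell+1},\ \frac{k\mu_k/D-\sum_{i<\ell}\alpha_i}{k-\ell+1}\right\}.\tag{3}$$

Here $U_0$ is the variable $Q$ of [1]. Inequality (3) is equivalent to the form used there: $R\le c_\ell\beta_\ell+\alpha_\ell$ for some nonnegative $\beta_\ell$ summing to one.

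### Lower bounds

We describe a point by a time $T$, a file size $F$ and cache sizes $m_w,m_s$, so that $(R,M_w,M_s)=(F,m_w,m_s)/T$. An omitted cache size is zero.

**P1** ($z<w$). $T=a/\omega+b/\sigma$, $F=1$.

**P2** ($z<s$). $T=a/w+b/\sigma$, $F=1$, $m_w=\bar w/w$.

**P3** ($z<s$). $T=1$, $F=R$, $m_w=\big((as+bw)R/w-\sigma\big)/a$, for any $R$ with
$$\frac{w\sigma}{a\sigma+bw}\le R\le\min\left\{\frac{ws}{as+bw},\frac\sigma b\right\}.\tag{4}$$

**P4** ($1\le t<a$). Choose either (i) $(q,r)=(s-\max(w,z),\sigma)$, if $z<s$, or (ii) $(q,r)=(s-w,s)$. Put
$$x=\frac{tw}{a-t+1},\quad y=\frac qb,\quad T_w=\frac{(a-t)y}{(t+1)w},\quad T_s=\frac{bx}r.$$
Then $T=T_w+1+T_s$, $F=x+y$, and
$$m_w=\frac{D\big((t-1)x+ty\big)+(t+1)T_w\bar w+t\bar s}{a},\qquad m_s=\frac{(q-\sigma)^++(r-\sigma)T_s}{b}.$$

**P5** ($z<s$). $T=a+b\bar w/\sigma$, $F=\bar w+a\sigma/b$, $m_w=Da\sigma/b+z$.

**P6** ($z<s$). $T=b/\sigma$, $F=1$, $m_w=D$.

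**P7** ($1\le i\le a$, $1\le j\le b$). Put $T_w=\frac{as(a-i)}{(i+1)w}$ and $T_s=\frac{bw(b-j)}{(j+1)s}$. Then $T=T_w+ab+T_s$, $F=as+bw$, and
$$m_w=Dis+\frac{i+1}aT_w\bar w+b\bar s,\qquad m_s=Djw+\frac{j+1}bT_s\bar s+a\bar s.$$

**P8** ($0\le t<K$). For a set $S$ of receivers put $\lambda_S=\prod_{k\in S}c_k^{-1}$. Then $T=\sum_{|S|=t+1}\lambda_S$ and $F=\sum_{|S|=t}\lambda_S$. Receiver $k$ has cache size
$$D\sum_{|S|=t,\ S\ni k}\lambda_S+\sum_{|S|=t+1,\ S\ni k}\lambda_S\min\Big(z,\max_{j\in S}c_j\Big).$$

**Theorem 2.** *$C$ is at least the upper concave hull of the origin and P1–P8.*

The table matches these points with [1]. The stated factor multiplies $(T,F,m_w,m_s)$ to give the printed denominators and numerators.

| Point in [1] | Here | Difference in the printed formula |
|---|---|---|
| $R^{(0)},R^{(1)},R^{(a+3)}$ | P1 (or the origin), P2, P6 | None |
| $R^{(2)}$ | P3, or below P2's segment | See the end of Section 4 |
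| $R^{(t+2)}$ | P4(i), factor $b(t+1)(a-t+1)wr$ | $t\bar w$ in place of $t\bar s$ |
| $R^{(a+2)}$ | P5, factor $b\sigma$ | Last term of $m_w$ is $\bar w$ in place of $z$ |
| $\tilde R^{(1)}$ | P8, $t=0$ | None |
| $\tilde R^{(t+1)}$ | P4(ii), same factor as P4(i) | None |
| $\tilde R^{(a+(i-1)b+j)}$ | P7, factor $(i+1)(j+1)ws$ | Last terms use $\min(z,w+s)\ge\bar s$ |
| $\tilde R^{(a+ab+t)}$ | P8, $t\ge1$, factor $s^t$ | Key rate at most $(t+1)z/K$ |

The differences in P4(i) and P5 vanish when $z\le w$, so in that case we obtain [1, Theorem 2] verbatim. Section 6 refutes the printed versions of P4(i), P5 and P8 in general. The condition $\delta_z<\delta_s$ in [1, Section IV] is a misprint for $\delta_z>\delta_s$.

## 3. Proof of Theorem 1

Only the marginal channels matter, so assume physical degradation. Let receiver $\ell$ demand $W_\ell$, and put
$$A_\ell=(W_1,V_1,\dots,W_\ell,V_\ell),\qquad \mathbf Y_\ell=(Y_1,\dots,Y_\ell).$$
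Let $J$ be an independent uniform time. Symbols without a time index are taken at time $J$. Define
$$U_\ell=\big(J,\ (Z_i)_{i\ne J},\ A_\ell,\ \mathbf Y_\ell^{J-1}\big),$$
with $A_0$ and $\mathbf Y_0$ empty. These variables are nested. Memorylessness gives $U_k\to X\to(\mathbf Y_k,Z)$.

**The basic inequality.** Apply Fano's inequality and the chain rule. Then move part of the conditioning into the first argument:
$$\begin{aligned}
H(W_\ell|A_{\ell-1},V_\ell,Z^n)-o(n)
&\le\sum_i I(W_\ell;\mathbf Y_{\ell,i}\mid A_{\ell-1},V_\ell,\mathbf Y_\ell^{i-1},Z^n)\\
&\le\sum_i I(A_\ell,\mathbf Y_\ell^{i-1};\mathbf Y_{\ell,i}\mid A_{\ell-1},\mathbf Y_{\ell-1}^{i-1},Z^n)\\
&=nI(U_\ell;\mathbf Y_\ell\mid U_{\ell-1},Z)\\
&=n\big[I(U_\ell;Y_\ell|U_{\ell-1})-I(U_\ell;Z|U_{\ell-1})\big]^+.
\end{aligned}\tag{5}$$
The last step holds because $(\mathbf Y_\ell,Z)$ carries exactly as much information as the better of $Y_\ell$ and $Z$.

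**Proof of (1).** By secrecy and the chain rule,
$$nmR-o(n)\le H(A_m|Z^n)\le n\mu_m+\sum_{\ell\le m}H(W_\ell|A_{\ell-1},V_\ell,Z^n).$$
Substituting (5) gives (1) up to $o(1)$.

Compactness removes the $o(1)$. Let $\pi_\ell$ be the conditional law of $X$ given $U_\ell$. Each mutual information in (1) is the expectation of a continuous function of $(\pi_{\ell-1},\pi_\ell)$. Take a weak subsequential limit of $(X,\pi_0,\dots,\pi_k)$. The identity $\Pr(X=x|\pi_0,\dots,\pi_\ell)=\pi_\ell(x)$ survives, as one sees by testing against continuous functions. In the limit, take $U_\ell=(\pi_0,\dots,\pi_\ell)$.

**Proof of (2).** Put $\beta_\ell=I(U_\ell;X|U_{\ell-1})$, so that $\sum\beta_\ell\le H(X)\le1$. On the erasure channel, the $\ell$th bracket in (1) is $(c_\ell-z)^+\beta_\ell$. Take $\beta=\sum_{\ell\le k_w}\beta_\ell$ and use (1) with $m=k_w$ and $m=k$.

**Proof of (3).** Let $\gamma_{\ell j}$ be the average, over all orderings of the files, of
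$$\tfrac1n I(W_j;V_1,\dots,V_\ell\mid W_1,\dots,W_{j-1}).$$
It is nondecreasing in $\ell$. The files are independent, so the conditioning can be moved into the second argument. By symmetry, $\gamma_{\ell j}$ is therefore also nondecreasing in $j$. The chain rule gives $\sum_{j\le D}\gamma_{\ell j}\le\mu_\ell$. Hence $u_\ell=\gamma_{\ell\ell}$ is nondecreasing, and
$$u_\ell\le\frac{\mu_\ell}{D-\ell+1},\qquad \sum_{i<\ell}u_i+(k-\ell+1)u_\ell\le\sum_{j\le k}\gamma_{kj}\le\frac{k\mu_k}D.$$

So $u$ satisfies the recursion defining $\alpha$, with "$\le$" in place of "$=$". In that recursion, each partial sum is a nondecreasing function of the preceding one. By induction, $\sum_{i\le\ell}u_i\le\sum_{i\le\ell}\alpha_i$ for every $\ell$.

Inequality (5) does not use secrecy, so it also holds with $Z$ constant. Divide it by $nc_\ell$, sum over $\ell$ and average over orderings:
$$\sum_{\ell\le k}\frac{R-u_\ell}{c_\ell}\le1+o(1).$$
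Every summand is nonnegative.

Both entries of the minimum defining $\alpha_\ell$ are nondecreasing in $\ell$; for the second entry, this is because $\alpha_\ell$ never exceeds it. Thus the indices with $\alpha_\ell<R$ form an initial segment $1,\dots,m$. The weights $1/c_\ell$ are nonincreasing, so summation by parts gives
$$\sum_{\ell\le m}\frac{R-\alpha_\ell}{c_\ell}\le\sum_{\ell\le m}\frac{R-u_\ell}{c_\ell}\le1+o(1).\qquad\blacksquare$$

## 4. Proof of Theorem 2

### 4.1 The slot lemma

Measure lengths in units of $n$ bits and durations in units of $n$ channel uses. A *slot scheme* specifies the caches and, for each demand vector, a fixed finite number of binary words $P_1,P_2,\dots$. The words are functions of the library and of random keys. Word $P_j$ occupies a slot of duration $\tau_j$.

Say that receiver $k$ *reads* $P_j$ if its cache determines the bits of $P_j$ outside a fixed set of at most $c_k\tau_j$ positions. Call a set of positions of $P_j$ *fresh* if its bits are jointly uniform given the library, the earlier words and the rest of $P_j$.

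**Lemma 3.** *Consider a slot scheme with total duration $T$, file size $F$ and cache sizes $m_w,m_s$. Suppose that for every demand vector:*

- **(R)** *each receiver can compute its file from its cache and the words it reads;*
- **(S)** *each $P_j$ has a fresh set of size $\min(|P_j|,z\tau_j)$.*

*Then $C(m_w/T,m_s/T)\ge F/T$.*

*Proof.* Round the sizes of file pieces and keys down. This changes the counts by $O(1)$ bits. In slot $j$ send $G_jP_j$, where $G_j$ is an independent uniform binary matrix with $\lceil n\tau_j+n^{2/3}\rceil$ rows, known to everyone. We use one fact: a uniform matrix with $p$ rows annihilates a given nonzero vector with probability $2^{-p}$.

*Reliability.* A receiver that reads $P_j$ has $q\le nc_k\tau_j+O(1)$ unknown bits. It receives a binomial number $p$ of linear equations, and $p-q\to\infty$ in probability. Given $p$, the solution fails to be unique with probability at most $2^{q-p}$. By (R), the error probability tends to zero.

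*Secrecy.* Let $Z_{(j)}$ be the eavesdropper's output in slot $j$. For fixed matrices, the chain rule bounds the leakage by
$$\sum_j I(W,P_1,\dots,P_{j-1};Z_{(j)}).$$
If all of $P_j$ is fresh, its term is zero. Otherwise $P_j$ has $f\ge nz\tau_j-O(1)$ fresh bits.

Condition on the erasure pattern. Let $p$ be the number of bits received, and let $\rho$ be the rank of the submatrix with the $p$ received rows and the $f$ fresh columns. The output has entropy at most $p$. Given the library, the earlier words and the other bits of $P_j$, it has entropy $\rho$. So the term is at most the average of $p-\rho$.

The left kernel of the submatrix has $2^{p-\rho}$ elements. Over the random matrix, its expected size is at most $1+2^{p-f}$. Jensen's inequality gives
$$\mathbb E(p-\rho)\le1+\mathbb E(p-f)^+=O(n^{2/3}).$$

There are finitely many demand vectors, so some choice of matrices makes all errors $o(1)$ and all leakages $o(n)$. The blocklength is $nT+o(n)$. The estimates hold for any distribution of the library, so files of any rate below $F/T$ can be embedded. ∎

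Scaling schemes and concatenating them with independent keys preserves (R) and (S), and adds their parameters. This gives the concave hull. It remains to exhibit P1–P8.

### 4.2 Three kinds of slot

To *pad* a plaintext for a slot of duration $\tau$, XOR new independent key bits onto its first $\min(\text{length},z\tau)$ positions. **Padding ensures (S)**, so only (R) needs checking.

**Wiretap slot**, for receivers with a common probability $c>z$. The plaintext is $z\tau$ zeros followed by a payload of length $(c-z)\tau$. The word has length $c\tau$, so these receivers read it. They need no key.

**Multicast slot**, for a set $S$. Each $k\in S$ wants a payload of length $c_k\tau$ that the other members have cached. The plaintext is the XOR of the payloads, extended by trailing zeros to a common length. Each member caches the key, of length $\tau\min(z,\max_{j\in S}c_j)$. Receiver $k$ knows all but the first $c_k\tau$ bits of the word. It therefore reads the word and recovers its payload.

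**Piggyback slot of type $(p,q)$**, where $p\le w$ and $p+q\le s$. The plaintext is
$$\big(\text{weak payload of length }p\tau\ \big|\ (s-p-q)\tau\text{ zeros}\ \big|\ \text{strong payload of length }q\tau\big).$$
The weak receivers addressed, if any, have cached the strong payload. They also cache the whole key, of length $\bar s\tau$. This leaves them at most $p\tau\le w\tau$ unknown bits.

Strong receivers read the word because its length is $s\tau$. The key overlaps $(q-\sigma)^+\tau$ bits of their payload. Interleave their $b$ equal shares evenly, so that each needs to cache $(q-\sigma)^+\tau/b$ key bits.

We also use the placement of [8]. To place a file part of size $x$ *at level $t$* among $g$ receivers, split it equally into subfiles indexed by the $t$-subsets of those receivers. Each subset caches its subfile, for every file. This costs each receiver $Dtx/g$.

For a $(t+1)$-subset $S$, each member $k$ wants the subfile of its file indexed by $S\setminus\{k\}$, and the other members hold it. One XOR per such subset gives total length $x(g-t)/(t+1)$. Each receiver belongs to a fraction $(t+1)/g$ of these subsets.

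### 4.3 The eight constructions

In each construction, the stated cache size is the sum of the data and key costs just computed.

**P1.** Use wiretap slots for everyone.

**P2.** Give each weak receiver a one-member multicast slot of duration $1/w$. Serve the strong receivers by a wiretap slot of duration $b/\sigma$.

**P6.** Weak receivers cache the library. Serve the strong receivers as in P2.

**P8.** Split each file into subfiles of sizes $\lambda_S$, $|S|=t$, with subfile $S$ cached by the members of $S$. Give each $(t+1)$-set $S$ a multicast slot of duration $\lambda_S$. The payloads fit because $\lambda_{S\setminus\{k\}}=c_k\lambda_S$.

**P5.** Split each file into parts of sizes $\bar w$ and $a\sigma/b$. Weak receivers cache all second parts. Each weak receiver gets its first part in a piggyback slot of type $(\bar w,\sigma)$ and duration 1. Together these $a$ slots carry the strong receivers' second parts. A wiretap slot of duration $b\bar w/\sigma$ carries their first parts.

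**P4.** Split each file into parts of sizes $x$ and $y$. Place them among the weak receivers at levels $t-1$ and $t$ respectively.

- Multicast slots of total duration $T_w$ complete the weak receivers' second parts.
- Give each $t$-set $S$ of weak receivers a piggyback slot of type $(w,q)$ and duration $1/\binom at$. Its weak payload is the first-part XOR for $S$. Its strong payload consists of the second-part subfiles indexed by $S$ of the strong receivers' files, which the members of $S$ have cached. The payloads fit because $x(a-t+1)/t=w$ and $by=q$.
- A piggyback slot of type $(0,r)$ and duration $T_s$, addressing no weak receiver, carries the strong receivers' first parts.

**P7.** Place a first part of size $as$ at level $i$ among the weak receivers. Place a second part of size $bw$ at level $j$ among the strong receivers. Multicast slots of total durations $T_w$ and $T_s$ complete these parts within their own groups.

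Now divide each subfile equally among its holders. This cuts the first part into $a$ pieces of size $s$, one held by each weak receiver. It cuts the second part into $b$ pieces of size $w$, one held by each strong receiver. For each weak–strong pair, a multicast slot of duration 1 gives each member the piece of its file that the other holds.

**P3.** Here some ciphertext serves as a key. Put
$$\tau=R/w,\qquad \tau_0=1-a\tau,\qquad e=bR-\sigma\tau_0.$$
Then $m_w=z\tau+e/a$. The three conditions in (4) say that $e\ge0$, $bR\le s\tau_0$ and $m_w\le s\tau$.

Each weak receiver caches its own key of length $m_w$ and has a slot of duration $\tau$. The word is its file XOR its key, with the shorter string extended by zeros. The receiver has only $R=w\tau$ unknown bits, so it reads the word. Strong receivers also read it, since its length is at most $s\tau$.

Before these slots, send a piggyback slot of duration $\tau_0$ whose only payload is the $b$ strong receivers' files. Its key overlaps that payload in $e$ positions. For these $e$ key bits, use the bits in positions $(z\tau,m_w]$ of the $a$ weak words. They are uniform given the library, and the strong receivers read them, so no strong cache is needed. The first $z\tau$ positions of each weak word remain fresh. Thus (R) and (S) hold, and Theorem 2 is proved. ∎

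**Recovering the point $R^{(2)}$ of [1].** That point is
$$R^{(2)}=\min\left\{\frac{ws}{as+bw},v\right\},\qquad M^{(2)}=\min\left\{\frac za,v\right\},\qquad v=\frac{w\sigma}{bw+a(s-w)}.$$
If $z\le w$, then $R^{(2)}$ satisfies (4). The increasing map $R\mapsto m_w$ of P3 sends $ws/(as+bw)$ to $z/a$ and fixes $v$. So the point belongs to P3.

If $z>w$, then $M^{(2)}\ge R^{(2)}$ and $R^{(2)}$ is at most the rate of P2. The segment from the origin to P2 has $R=M_w$, so it dominates the point.

## 5. Where the bounds meet

**Corollary 4.** *Let $z<s$. Then*
$$C(M_w,0)=\frac{\sigma(\omega+aM_w)}{a\sigma+b\omega}\quad\text{for }0\le M_w\le\frac{\sigma\bar w}{a\sigma+bw},$$
$$C(M_w,0)=\frac\sigma b\quad\text{for }M_w\ge\min\left\{\frac{Da\sigma^2+b\sigma z}{b(a\sigma+b\bar w)},\frac{D\sigma}b\right\}.$$
*If $\sigma/b\le ws/(as+bw)$, the second equality also holds for $M_w\ge\sigma s/(bw)$, whatever the library size.*

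*Proof.* Select all receivers in (2), and add its two inequalities with weights $\sigma-\omega$ and $\omega$. This eliminates $\beta$:
$$(a\sigma+b\omega)R\le\sigma\omega+a\sigma M_w+b\omega M_s.$$
P1 (the origin if $\omega=0$) and P2 attain equality, which proves the first formula. Selecting only the strong receivers gives $R\le\sigma/b$ when $M_s=0$. This rate is attained by P5, by P6 and, under the last hypothesis, by P3. ∎

In the second numerical example of [1], $(a,b,D)=(5,15,30)$ and $(w,z,s)=(0.2,0.4,0.7)$. There a cache of size $0.07$ already achieves the maximum rate $0.02$. The threshold formula of [1] gives about $0.213$.

## 6. Why the corrections are necessary

In the secure piggyback analysis of [1], the weak receivers' decoding condition omits the unknown bin index. That index has positive rate when $w<z<s$. We show that no other code can repair the stated result in general.

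Take independent uniform $\xi_i\in[0,1]$, and let $X_p$ consist of the transmitted bits at the times $i$ with $\xi_i\le p$. In this section, all information quantities are conditioned on $\xi$ and divided by $n$.

For any variable $A$ determined by the library and the transmitter's randomness, $H(X_p|A)$ is concave in $p$ and vanishes at $0$. This is a form of Han's inequality. Indeed, its derivative is the sum over $i$ of the entropy of the $i$th input bit given $A$ and the other observed bits. Each summand is nonincreasing in $p$.

Let $V$ be a weak receiver's cache. Let that receiver demand a file, say $W_1$, that maximizes $H(W_d|V)$. The other demands are arbitrary. Put
$$g(p)=H(X_p)\le p,\qquad h(p)=H(X_p|V,W_1).$$
Assume $Dw\le z$. Secrecy gives
$$H(V|W)\ge I(V;X_{Dw}|W)\ge g(Dw)-h(Dw)-o(1).$$
Concavity and Fano's inequality give
$$h(Dw)\le Dh(w)\le D\big(g(w)-H(W_1|V)\big)+o(1)\le Dg(w)-H(W|V)+o(1).$$
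Since $H(V)=H(W)+H(V|W)-H(W|V)$, we obtain
$$M_w\ge DR+g(Dw)-Dg(w)-o(1).\tag{6}$$

**Proposition 5.** *If $Dw\le z<s$ and $M_s=0$, every achievable rate satisfies*
$$M_w\ge DR-(D-1)w\,(1-bR/\sigma).\tag{7}$$

*Proof.* Let the strong receivers demand distinct files. All $b$ files are decodable from $X_s$ and secret from $X_z$. Hence $bR\le H(X_s|X_z)+o(1)=g(s)-g(z)+o(1)$. By concavity, $g(Dw)-g(w)\ge(D-1)w\,bR/\sigma-o(1)$. Substitute this and $g(w)\le w$ into (6). ∎

**Counterexample to Theorem 2 and Corollary 3 of [1].** Take $a=b=1$, $D=3$ and $(w,z,s)=(\frac16,\frac12,1)$. The printed formulas claim $C(\frac54,0)=\frac12$. But (7) reads $M_w\ge(11R-1)/3$, so
$$C(\tfrac54,0)\le\tfrac{19}{44}<\tfrac12.$$

More generally, let $z=Dw<s$, with any $a$ and $b$.

- P5 has $m_w=DF$ and $T=bF/\sigma$.
- For $a\ge2$, P4(i) with $t=a-1$ has $m_w=DF-(D-1)wT_w$ and $T-bF/\sigma=T_w$.

Both points meet (7) with equality. At these parameters our corrected cache sizes are exactly optimal, and the smaller printed sizes are impossible.

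**Counterexample to the last family in Theorem 3 of [1].** Its key rate is printed as the minimum of $(t+1)z/K$ and an expression containing an unbound index. On any reading it is at most $(t+1)z/K$. Take $a=1$, $b=2$, $t=1$, $D=20$, $w=\frac1{20}$ and $s=z=1$. The claimed point has
$$R=\tfrac{22}{41},\qquad M_s\le\tfrac{20}{41}+\tfrac23<\tfrac76,\qquad M_w\le\tfrac{400}{41}+\tfrac23<DR-\tfrac3{10}.$$

Partition the library into ten pairs of files. By independence, some pair has mutual information at most $2M_s/10$ with the two strong caches. Let the strong receivers demand that pair. Then $g(1)\ge2R-M_s/5-o(1)$, and (6) gives
$$M_w\ge DR+2R-1-M_s/5>DR-\tfrac7{30}.$$
This contradicts the claimed value.

I have not classified the parameters for which the three printed formulas happen to be achievable by other codes. Theorem 2 holds for all parameters.

## References

1. S. Kamel, M. Sarkiss, M. Wigger, G. Rekaya-Ben Othman, *Secrecy capacity-memory tradeoff of erasure broadcast channels*, arXiv:1801.00606, 2018.
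2. S. Saeedi Bidokhti, M. Wigger, A. Yener, *Benefits of cache assignment on degraded broadcast channels*, arXiv:1702.08044.
3. E. Ekrem, S. Ulukus, *Secrecy capacity of a class of broadcast channels with an eavesdropper*, arXiv:0812.0319.
4. A. S. Mansour, R. F. Schaefer, H. Boche, *The individual secrecy capacity of degraded multi-receiver wiretap broadcast channels*, Proc. IEEE ICC, 2015.
5. A. D. Wyner, *The wire-tap channel*, Bell Syst. Tech. J. 54, 1975.
6. L. H. Ozarow, A. D. Wyner, *Wire-tap channel II*, AT&T Bell Lab. Tech. J. 63, 1984.
7. A. Thangaraj, S. Dihidar, A. R. Calderbank, S. W. McLaughlin, J.-M. Merolla, *Applications of LDPC codes to the wiretap channel*, arXiv:cs/0411003.
8. M. A. Maddah-Ali, U. Niesen, *Fundamental limits of caching*, IEEE Trans. Inf. Theory 60, 2014.
9. A. Sengupta, R. Tandon, T. C. Clancy, *Fundamental limits of caching with secure delivery*, IEEE Trans. Inf. Forensics Security 10, 2015.
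10. S. Saeedi Bidokhti, M. Wigger, R. Timo, *Noisy broadcast networks with receiver caching*, arXiv:1605.02317.
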